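\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\tD}{\tilde D}

\begin{document}

\title[Biharmonic wave maps]{Biharmonic wave maps: Local wellposedness in the optimal Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that biharmonic wave maps from $\R^n$ into any compact manifold are locally wellposed for large data in $H^s\times H^{s-2}$ if $s\ge1$ for $n=1$, $s>1$ for $n=2$, and $s\ge n/2$ for $n\ge3$. For $n\geq3$ this includes the scaling critical space. Counterexamples show that all three thresholds are sharp for every target. The proof combines a frequency dependent gauge, a smoothing estimate for large antisymmetric potentials, and a cancellation in the interaction of high frequencies.
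\end{abstract}

\maketitle

\section{Introduction}
Let $N\subset\R^L$ be a smooth closed submanifold of positive dimension. A map $u:[0,T)\times\R^n\to N$ is a biharmonic wave map if it is stationary for the action $\iint|u_t|^2-|\Delta u|^2$, that is, if
\begin{equation}\label{eq}
\cL u:=\pa_t^2u+\Delta^2u\perp T_uN .
\end{equation}
Let $P(y)$ be the orthogonal projection onto $T_yN$ and $\Pi$ the nearest point map of $N$. Then \eqref{eq} reads $P(u)\cL u=0$, or
\begin{equation}\label{eqN}
\cL u=\mathcal N(u):=\cL\Pi(u)-d\Pi(u)\cL u .
\end{equation}
The expression $\mathcal N(u)$ is at least quadratic in $u_t,\nabla u,\nabla^2u,\nabla^3u$. Smooth solutions conserve the energy $\int|u_t|^2+|\Delta u|^2$, and the scaling $u(\rho^2t,\rho x)$ leaves $\dot H^{n/2}\times\dot H^{n/2-2}$ invariant.

For wave maps and Schr\"odinger maps with small data, the critical Sobolev regularity was reached by means of gauge transformations, see \cite{Tao,Tat,BIKT}. Since $\cL$ is a product of two Schr\"odinger operators, \eqref{eqN} resembles a derivative Schr\"odinger system. For such systems large data cause an additional difficulty, because the terms losing a derivative need not become small on short time intervals, cf.\ \cite{BTat}. Our aim is to find the Sobolev threshold for \eqref{eq} with large data.

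For $s\ge1$ let $\cD^s$ be the set of all $(u_0,v_0)$ with $u_0:\R^n\to N$, $v_0=P(u_0)v_0$ and
\[
\|(u_0,v_0)\|_s:=\|\nabla u_0\|_{H^{s-1}}+\|v_0\|_{H^{s-2}}<\infty .
\]
The product $P(u_0)v_0$ is a distribution since $P(u_0)\in H^1_{loc}$ and $v_0\in H^{-1}$. We use the (possibly infinite) distance $d_s$ given by the norm of the difference in $H^s\times H^{s-2}$, and write $u[t]=(u(t),u_t(t))$. A solution is \emph{smooth} if $u[\cdot]$ is continuous in every $\cD^k$. A \emph{$\cD^s$-solution} is a map which, near each time, is a uniform limit of smooth solutions with respect to $d_s$. We call $s$ \emph{admissible} if
\[
s\ge1\quad(n=1),\qquad s>1\quad(n=2),\qquad s\ge \tfrac n2\quad(n\ge3).
\]
Below, $S_\la$ is a smooth cutoff to spatial frequencies $|\xi|\les\la$, and $P$ is extended smoothly to $\R^L$.

\begin{Th}\label{main}
Let $s$ be admissible and $(u_0,v_0)\in\cD^s$.
\begin{itemize}
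\item[(a)] There is a unique maximal $\cD^s$-solution $u$ with $u[0]=(u_0,v_0)$, defined on $[0,T_m)$. It satisfies \eqref{eq} in the sense that $P(S_\la u)\cL S_\la u\to0$ in distributions as $\la=2^j\to\infty$. The time $T_m$ is unchanged if $s$ is replaced by a smaller admissible exponent. If $s>n/2$, then $T_m\ge T(\|(u_0,v_0)\|_s)>0$. If $s-1$ is admissible, uniqueness holds among all distributional solutions which are continuous in $\cD^s$.
\item[(b)] Let $T_0<T_m$. The flow map is defined and continuous from a neighborhood of $(u_0,v_0)$ in $\cD^s$ to $C([0,T_0],\cD^s)$. It is Lipschitz with respect to $d_s$ if $s>n/2$, and with respect to $d_{s-1/4}$ if $s=n/2$.
\item[(c)] Let $T_m<\infty$ and let $\sigma\le s$ be admissible. Then the orbit of $u$ is not relatively compact in $\cD^\sigma$, and $\|u[t]\|_\sigma\to\infty$ as $t\to T_m$ if $\sigma>n/2$. If $s\ge\lfloor n/2\rfloor+3$, then also
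\begin{equation}\label{bu}
\int_0^{T_m}\|\nabla u\|_{L^\infty}^2+\|u_t\|_{L^\infty}^2\,dt=\infty .
\end{equation}
\end{itemize}
\end{Th}

By conservation of energy, the problem is thus globally wellposed in $\cD^s$ for $n\le3$ and $s\ge2$. The next result shows that the thresholds cannot be lowered. In particular, the critical space has to be excluded for $n=2$.

\begin{Th}\label{sharp}
Let $s>1/2$ be non-admissible and $s\ne2$. Then there are $y_0\in N$, times $t_j\to0$ and smooth solutions $u^{(j)}$ on $[0,t_j]$ such that
\[
d_s\big(u^{(j)}[0],(y_0,0)\big)\to0\qquad\text{and}\qquad\inf\nolimits_j\|\pa_tu^{(j)}(t_j)\|_{H^{s-2}}>0 .
\]
Unless $n=2$ and $s<1$, the latter norms tend to infinity.
\end{Th}

For $s=2<n/2$ the energy rules out such examples. In this case we only show that the a priori estimate behind Theorem \ref{main} is false.

Theorem \ref{main} improves the main result of Herr, Lamm, Schmid and Schnaubelt \cite[Theorem 1.1]{HLSS}. For integers $k>\lfloor n/2\rfloor+2$ and data in $\cD^k$, they construct a unique maximal solution in $C([0,T_m),\cD^k)$, prove continuous dependence, and show that $T_m<\infty$ implies \eqref{bu} with exponent $2k$ in place of $2$. We use their theorem to obtain smooth solutions. Global weak solutions into spheres were found in \cite{HLS}. Schmid \cite{Sch1}, extending work of Fan and Ozawa \cite{FO}, proved global existence for $n=1,2$ and integers $k\ge n+2$. The closest result at low regularity is also due to Schmid \cite{Sch2}. He solves \eqref{eqN} globally for $n\ge3$, analytic $\Pi$, and data which are small in $\dot B^{n/2}_{2,1}\times\dot B^{n/2-2}_{2,1}$. Theorem \ref{main} is local in time, but it needs neither smallness nor analyticity, replaces the Besov space by the Sobolev space, and includes $n=1,2$.

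Several of our tools come from earlier work. The form \eqref{eqN} and the use of lateral norms for this equation are taken from \cite{Sch2}; these norms were developed for Schr\"odinger maps in \cite{IK,BIKT}. The frequency envelopes and the dyadic gauge are modeled on Tao \cite{Tao}, and the construction of rough solutions from a weak Lipschitz bound on Tataru \cite{Tat}. The counterexamples adapt the high-to-low cascade of \cite{BTao} and the small dispersion method of \cite{CCT}. Two points require additional work. The potential remaining after the gauge transformation is large, and we handle it through its antisymmetry. Moreover, near $s=1$ the low frequency output of two high frequency waves is too large to be estimated by size alone. Lemma \ref{hl} provides the necessary cancellation.

Sections \ref{s:not} and \ref{s:lin} contain the function spaces and the linear theory. In Section \ref{s:non} we construct the gauge and decompose the nonlinearity. The a priori estimate follows in Section \ref{s:apr}, and the two theorems are proved in Sections \ref{s:main} and \ref{s:sharp}.

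\section{Notation and preliminaries}\label{s:not}
We extend $\Pi$ and $P$ to smooth compactly supported maps on $\R^L$ such that $P$ is symmetric and, near $N$, $\Pi$ is the nearest point map and $P=P\circ\Pi$. Thus $P$ is a projection near $N$, and $P=d\Pi$ on $N$. We write $\pa_0=\pa_t$ and sum over repeated indices $0\le\alpha\le n$ and $1\le j\le n$. A product $f\pa_th$ means $\pa_t(fh)-f_th$, and $\star$ denotes linear combinations of products of components. For the Bernstein, Strichartz, Moser and product estimates we refer to \cite{BCD}.

Fix an admissible $\sigma$ and an integer $k\ge\sigma+1$. Put $\theta=0$ if $\sigma>n/2$ and $\theta=1/4$ if $\sigma=n/2$, and
\[
q=\max\{n,2\},\qquad \tfrac1p=\tfrac12-\tfrac1{2q},\qquad\tfrac1{p_0}=\tfrac12+\tfrac1q .
\]
Then $\frac n2-\frac nq\le\sigma-1$, and $\sigma-1-\theta>0$ unless $n=\sigma=1$.

Unless stated otherwise, $\la,\mu,\nu,\Lambda\geq 1$ are dyadic. Frequencies always refer to $x$. The operator $S_\la$ has the symbol $\chi(\xi/\la)$, where $\chi$ is smooth, radial, supported in $|\xi|\le2$, and equal to $1$ on $|\xi|\le1$. Let $D_1=S_1$, and $D_\la=S_\la-S_{\la/2}$, $\tD_\la=S_{2\la}-S_{\la/4}$ for $\la\ge2$. A \emph{weight} is a positive function $m$ such that $\la^{-\sigma}m(\la)$ is nondecreasing and $\la^{-k}m(\la)$ is nonincreasing. For sequences we put $\|x\|_m=\|m(\la)x_\la\|_{\ell^2}$, and we write $\|x\|_\sigma$ if $m=\la^\sigma$.

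All space-time norms are taken over $I\times\R^n$, where $I=[0,T]$ and $T\le1$. We write $L^aL^b=L^a_tL^b_x$, whereas $L^a_jL^b$ is $L^a$ in $x_j$ with values in $L^b$ of the other variables, including $t$. Let
\[
M=\bigcap\nolimits_jL^2_jL^\infty,\quad \Sigma=\sum\nolimits_jL^\infty_jL^2,\quad M^*=\sum\nolimits_jL^2_jL^1,\quad\Sigma^*=\bigcap\nolimits_jL^1_jL^2 .
\]
H\"older's inequality gives
\begin{equation}\label{hold}
M\cdot\Sigma\subset L^2L^2,\qquad M\cdot L^2L^2\subset\Sigma^*,\qquad\Sigma\cdot L^2L^2\subset M^* .
\end{equation}
With infima taken over $f=\sum f_i$, we define
\begin{align*}
\|f\|_{W_\la}&=\|f\|_{L^\infty L^2}+\|f\|_{L^4L^p}+\la^{1/2}\|f\|_\Sigma,\qquad \|f\|_{Z_\la}=\|f\|_{W_\la}+\la^{1/2-\sigma}\|f\|_M,\\
\|f\|_{Z^*_\la}&=\inf\big(\|f_1\|_{L^1L^2}+\|f_2\|_{L^{4/3}L^{p'}}+\la^{-1/2}\|f_3\|_{\Sigma^*}+\la^{\sigma-1/2}\|f_4\|_{M^*}\big),\\
\|f\|_{Q_\la}&=\|f\|_{L^\infty L^2}+\la\|f\|_{L^2L^2},\qquad\|f\|_{C_\la}=\|f\|_{Q_\la}+\la^2\|f\|_{Z^*_\la},\\
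\|f\|_{G_\la}&=\|f\|_{L^\infty}+\inf\big(\la^{1/2}\|f_1\|_M+\la\|f_2\|_{L^4L^{2q}}\big).
\end{align*}
Waves will lie in $W$ or $Z$, quadratic terms in $Q$, and cubic terms in $C$. Let $\|f\|_{B_\la}$ be the norm of multiplication by $f$ from $W_\la$ to $C_\la$. These norms are monotone in $|f|$ and invariant under translations in $x$. Omitting the index $\la$, we have
\begin{equation}\label{prod}
G\cdot W\subset Q,\qquad G\cdot Q\subset C,\qquad G\cdot G\subset B,\qquad Z\cdot Z^*\subset L^1L^1
\end{equation}
uniformly in $\la$. For any norm $E$ let $\|f\|_{E^1}=\|f\|_E+\la^{-2}\|f_t\|_E$. Source terms are measured by
\[
\|F\|_{Y_\la}=\la^{-2}\inf\{\|f\|_{Z^*_\la}+\|g\|_{C_\la}:F=f+\pa_tg\}.
\]

In order to estimate solutions and their differences at once, we work with \emph{pairs} $f=(f',f'')$. All operations act on both members, and a single function is a pair with equal members. Given a parameter $\varkappa>0$, the norm of a pair \emph{at scale $\la$} is
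\[
\|f\|_E=\|f'\|_E+\|f''\|_E+\varkappa^{-1}\la^{-\theta}\|f'-f''\|_E .
\]
No constant will depend on $\varkappa$. Linear and multilinear estimates carry over to pairs. Raising the scale in this formula costs nothing, and lowering it from $\nu$ to $\la$ costs at most $(\nu/\la)^\theta$. A norm with index $\la$ is taken at scale $\la$ unless stated otherwise.

We write $f=O_E(\kappa)$ at scale $\la$ if $\|\nabla^if\|_{E}\le C_i\la^i\kappa$ for all $i\ge0$. Only finitely many $i$ will matter. By the chain rule and the mean value theorem, smooth functions of pairs in $O_{L^\infty}(1)$ are again in $O_{L^\infty}(1)$. Bernstein's inequalities apply to these classes, since $f$ is the convolution of $(1-\la^{-2}\Delta)^if$ with a rescaled Bessel kernel. Together with $\|f\|_{L^2_xL^\infty_t}^2\le\|f(0)\|_{L^2}^2+2\|f\|_{L^2L^2}\|f_t\|_{L^2L^2}$, they yield
\begin{gather}
O_Q(1)\subset O_W(1),\qquad O_{Q^1}(1)\subset O_{L^2L^2}(\la^{-1})\cap O_{L^2_xL^\infty_t}(1)\subset O_Z(1),\label{b1}\\
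O_W(1)\subset O_{L^\infty}(\la^{n/2})\cap O_{L^4L^{2q}\cap L^\infty L^q}(\la^{\sigma-1})\subset O_G(\la^\sigma),\label{b2}\\
O_W(1)\cdot O_W(1)\subset O_{L^2L^2\cap L^\infty L^{p_0}}(\la^{\sigma-1}).\label{b3}
\end{gather}
If $E\in\{Q^1,Y\}$ and $f=O_E(1)$ at a scale $\nu\le\la$, then
\begin{equation}\label{decay}
D_\la f,\ (1-S_{\la/8})f=O_E\big((\nu/\la)^{k+1}\big)\quad\text{at scale }\la .
\end{equation}
Finally, let $\mathcal Rf(t)=\int_0^te^{-\la^2(t-\tau)}f(\tau)\,d\tau$. The operator $\la^2\mathcal R$ is bounded on $C_\la$. If $f$ has frequency $\les\la$, then
\begin{equation}\label{res}
f=\la^2\mathcal Rf+\pa_t\mathcal Rf,\qquad\|\mathcal Rf\|_{Q_\la}\les\|f\|_{Z^*_\la}.
\end{equation}
The estimate follows by duality from \eqref{b1}, because $\la\|\mathcal R^*z\|_{L^2L^2}+\|\mathcal R^*z\|_{L^2_xL^\infty_t}$ is bounded both by $C\|z\|_{L^1L^2}$ and by $C\la^{-1}\|z\|_{L^2L^2}$.

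\section{Linear estimates}\label{s:lin}
The first lemma is a variant of estimates in \cite{IK,BIKT}. It is proved in Appendix \ref{a:lin}.

\begin{Lemma}\label{flat}
If $\Psi\in C(I,L^2)$ has frequency $\sim\la$, then $\|\Psi\|_{Z_\la}\les\|\Psi(0)\|_{L^2}+\|(\pa_t-i\Delta)\Psi\|_{Z^*_\la}$.
\end{Lemma}

For real $\phi\in C^1(I,L^2)$ of frequency $\sim\la$ we set
\[
|\phi[0]|_\la=\|\phi(0)\|_{L^2}+\la^{-2}\|\phi_t(0)\|_{L^2},\qquad\|\phi\|_{X_\la}=|\phi[0]|_\la+\la^{-2}\|\cL\phi\|_{Z_\la^*}.
\]
Applying the lemma to $\phi_t+i\Delta\phi$, we get $\|\phi\|_{Z^1_\la}\les\|\phi\|_{X_\la}$. We now add a third order term which is not small.

\begin{Lemma}\label{mag}
Let $A=(A_1,\dots,A_n)$ consist of real antisymmetric matrices such that, at scale $\la$,
\begin{equation}\label{Ahyp}
A=O_{\bigcap_jL^1_jL^\infty}(1),\quad A=O_G(\la\eps),\quad\nabla A=O_B(\la^2\eps),\quad A_t=O_B(\la^3\eps).
\end{equation}
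Let $\eps$ be small in terms of the implicit constants. Then every $\phi\in X_\la$ with frequencies in $\la/4\le|\xi|\le4\la$ satisfies
\[
\|\phi\|_{X_\la}\les|\phi[0]|_\la+\la^{-2}\|f\|_{Z^*_\la},\qquad f:=\cL\phi+4A\cdot\nabla\Delta\phi .
\]
\end{Lemma}

\begin{proof}
Since $|A|^{1/2}\in M$, \eqref{hold} implies
\begin{equation}\label{Abig}
\|Az\|_{Z^*}\les\la^{-1/2}\|z\|_\Sigma .
\end{equation}
It suffices to treat single functions. Indeed, $\phi'-\phi''$ solves the equation with potential $A'$ and source $f'-f''-4(A'-A'')\cdot\nabla\Delta\phi''$, and the last term is controlled by \eqref{Abig} and the bound for $\phi''$.

Let $\tilde A=S_{\la/32}A$, $\mathcal H=\Delta+2\tilde A\cdot\nabla$ and $\Psi=\phi_t+i\mathcal H\phi$. Then $\Psi$ has frequency $\sim\la$, and $\|\Psi\|_Z\sim\la^2\|\phi\|_{Z^1}$ because $|\tilde A|\les\eps\la$. We compute
\[
h:=\Psi_t-i\mathcal H\Psi=f+4(\tilde A-A)\cdot\nabla\Delta\phi+2[\Delta,\tilde A]\cdot\nabla\phi+4(\tilde A\cdot\nabla)^2\phi+2i\tilde A_t\cdot\nabla\phi .
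\]
As $A-\tilde A=O_B(\la\eps)$, we have $\|h\|_{Z^*}\les\|f\|_{Z^*}+\eps\|\Psi\|_Z$.

We split $\Psi$ into finitely many pieces $\Phi=\Theta(D/\la)\Psi$, each supported where $\pm\xi_l\gtrsim\la$ for some $l$ and some sign. Then $\Phi_t-i\mathcal H\Phi=\tilde h:=\Theta h+2i[\Theta,\tilde A]\cdot\nabla\Psi$. By the assumption on $\nabla A$, $\tilde h$ obeys the same bound as $h$. Since $i\tilde A_j$ is Hermitian,
\[
\pa_t|\Phi|^2+2\pa_j\big(\operatorname{Im}(\bar\Phi\cdot\pa_j\Phi)-\bar\Phi\cdot i\tilde A_j\Phi\big)=2\operatorname{Re}\bar\Phi\cdot\big(\tilde h-i(\pa_j\tilde A_j)\Phi\big).
\]
Put $\mathcal E=\|\Psi(0)\|_{L^2}^2+(\|f\|_{Z^*}+\eps\|\Psi\|_Z)\|\Psi\|_Z$. The right-hand side has norm $\les\mathcal E$ in $L^1L^1$, so that $\|\Phi\|^2_{L^\infty L^2}\les\mathcal E$.

Take a real Schwartz function $\eta$ with $\eta(0)=1$ and small Fourier support around $0$, and let $\eta_y=\la^{1/2}\eta(\la(x_l-y))$. We integrate the identity against the bounded function $\int_{-\infty}^{x_l}\eta_y^2$. Plancherel's theorem gives
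\[
\pm\int\eta_y^2\operatorname{Im}(\bar\Phi\cdot\pa_l\Phi)\,dx=\pm\int\operatorname{Im}\big(\overline{\eta_y\Phi}\cdot\pa_l(\eta_y\Phi)\big)\,dx\gtrsim\la\|\eta_y\Phi\|_{L^2}^2,
\]
which dominates the flux term containing $\tilde A_l$. Hence $\la\|\eta_y\Phi\|^2_{L^2L^2}\les\mathcal E$ for all $y$. By Bernstein's inequality in $x_l$, it follows that $\la\|\Phi\|_{L^\infty_lL^2}^2\les\mathcal E$, and so $\la\|\Psi\|_\Sigma^2\les\mathcal E$.

Lemma \ref{flat} and \eqref{Abig} now yield $\|\Psi\|_Z\les\|h\|_{Z^*}+\mathcal E^{1/2}$. For small $\eps$ we infer $\|\Psi\|_Z\les\|\Psi(0)\|_{L^2}+\|f\|_{Z^*}$. Another application of \eqref{Abig} bounds $\cL\phi$.
\end{proof}

\section{The gauge and the nonlinearity}\label{s:non}
A distributional solution of \eqref{eq} is called \emph{regular} if it is continuous in $\cD^{\sigma+1}$. Let $u=(u',u'')$ be a pair of regular solutions on $I$ with $u'(0)-u''(0)\in L^2$. We set
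\[
u^{1/2}=\bar u:=S_1u'(0),\qquad u^\la=S_\la u,\qquad u_\la=u^\la-u^{\la/2}\qquad(\la\ge1).
\]

\subsection*{The gauge}
The one-form $\omega=P\,dP-dP\,P$ on $\R^L$ takes values in the antisymmetric matrices. For a map $y$ into $\R^L$ and a map $U$ into $SO(L)$, we define antisymmetric matrices $A_\alpha=A_\alpha[y,U]$ by
\begin{equation}\label{dU}
\pa_\alpha U=UA_\alpha-\omega_y(\pa_\alpha y)U .
\end{equation}
If $\tilde U=e^{-\omega_y(\tilde y-y)}U$, then
\begin{equation}\label{step}
A_\alpha[\tilde y,\tilde U]-A_\alpha[y,U]=\beta(y,\tilde y,U)\star(\tilde y-y)\star(\pa_\alpha y,\pa_\alpha\tilde y)
\end{equation}
for a smooth function $\beta$. Indeed, with $O=e^{-\omega_y(\tilde y-y)}$ the left-hand side equals
\[
U^T\big(O^T\pa_\alpha O+O^T\omega_{\tilde y}(\pa_\alpha\tilde y)O-\omega_y(\pa_\alpha y)\big)U.
\]
This is linear in $(\pa_\alpha y,\pa_\alpha\tilde y)$, and its coefficients vanish at $\tilde y=y$.

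\begin{Lemma}\label{static}
There is $\bar U:\R^n\to SO(L)$ such that $\bar A=A[\bar u,\bar U]$ and all its derivatives are bounded in $L^\infty\cap\bigcap_jL^1_jL^\infty$ in terms of $\|\nabla\bar u\|_{L^2}$.
\end{Lemma}

\begin{proof}
For $n=1$ solve \eqref{dU} with $A=0$. Let $n\ge2$ and $y^\mu=S_\mu\bar u$ for $\mu\in2^{\mathbb Z}$, $\mu\le2$. By Bernstein's inequality there is a sequence with $\|\gamma\|_{\ell^2}\les\|\nabla\bar u\|_{L^2}$ and
\[
\|y^\mu-y^{\mu/2}\|_M\les\mu^{-1/2}\gamma_\mu,\qquad\|\nabla y^\mu\|_M\les\mu^{1/2}\gamma_\mu,\qquad\|\nabla^iy^\mu\|_{L^\infty}\les\mu^i .
\]
Start with the identity matrix at a level $\mu_0$ and apply \eqref{step} successively until $y^2=\bar u$ is reached. The increments of $A$ are summable in the asserted norms, uniformly in $\mu_0$. The same holds for their derivatives, by \eqref{dU} and induction on the order. The initial value of $A$ tends to $0$ uniformly with all derivatives as $\mu_0\to0$. The Arzel\`a--Ascoli theorem and Fatou's lemma give $\bar U$.
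\end{proof}

We put $U^{1/2}=\bar U$, $U^\la=\exp(-\omega_{u^{\la/2}}(u_\la))U^{\la/2}$ and $A^\la_\alpha=A_\alpha[u^\la,U^\la]$. A smooth function of $(u^{\la/2},u^\la,U^{\la/2})$ is called a \emph{coefficient} at scale $\la$. By \eqref{step} there are coefficients $b^\mu$ with
\begin{equation}\label{Asum}
A^\la_\alpha=\bar A_\alpha+\sum_{\mu\le\la}b^\mu\star u_\mu\star(\pa_\alpha u^{\mu/2},\pa_\alpha u^\mu).
\end{equation}

We measure $u$ by the sequence
\[
x_\la=\|u_\la\|_{(L^\infty L^2)^1}+\inf\big\{\|\phi\|_{X_\la}+\la\|r\|_{(L^2L^2)^1}:u_\la=\tD_\la(U^\la\phi)+r\big\},
\]
taken at scale $\la$, where $\phi$ has frequencies in $\la/4\le|\xi|\le4\la$. Its initial value is $x^0_\la=|u_\la[0]|_\la$. For $\la=1$ we only allow $r=u_1$, and we add $\|\nabla\bar u\|_{L^2}$ to both $x_1$ and $x_1^0$.

Let $m_\Lambda(\la)=\la^\sigma\min\{1,\la/\Lambda\}^{1/16}$. Up to and including Proposition \ref{impr} we assume
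\begin{equation}\label{H}
\|x\|_\sigma\le R,\qquad\|x\|_{m_\Lambda}\le\eps,\qquad\Lambda^{-1/8}\le\eps\le\tfrac12,\qquad\Lambda^2T\le\eps^2 .
\end{equation}
Implicit constants may depend on $N,n,\sigma,k,R$, but not on $\eps,\Lambda,T$ or the weight. The envelope
\[
c_\la=\la^{-1/8}+\sum\nolimits_\mu\min\{\la/\mu,\mu/\la\}^{1/8}\mu^\sigma x_\mu
\]
satisfies $\la^\sigma x_\la\le c_\la$, $2^{-1/8}\le c_{2\la}/c_\la\le2^{1/8}$, $\sum c_\la^2\les1$ and $\sum_{\la\ge\Lambda}c_\la^2\les\eps^2$.

\begin{Lemma}\label{coef}
The following bounds hold at scale $\la$.
\begin{itemize}
\item[(a)] $u_\la=O_{Z\cap W^1}(x_\la)$, and hence $u_\la=O_{G^1}(c_\la)$.
\item[(b)] Every coefficient $b$ satisfies
\begin{gather*}
b=O_{L^\infty}(1),\qquad\la^{-1}\nabla b,\ \la^{-2}b_t=O_{L^\infty}(c_\la),\\
\nabla b=O_M(\la^{1/2}c_\la),\qquad b_t=O_{L^4L^{2q}}(\la c_\la).
\end{gather*}
\item[(c)] $(A_1^\la,\dots,A_n^\la)$ satisfies \eqref{Ahyp} with $c_\la$ in place of $\eps$, and $A^\la_0=O_B(\la^2c_\la)$.
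\item[(d)] If a smooth function $\Gamma$ vanishes on $N$, then $\Gamma(u^\la)=O_{G^1}(c_\la)$.
\end{itemize}
\end{Lemma}

\begin{proof}
At scale $\mu$, both $u_\mu$ and $\mu^{-2}\pa_tu_\mu$ are $O_{L^\infty}(\mu^{n/2-\sigma}c_\mu)$. Since $N$ is compact and $\sum_{\mu\le\la}\mu^{\theta+n/2-\sigma}\les\la^\theta$, we get $u^\la=O_{L^\infty}(1)$. The two members of $U^\la$ are products of orthogonal matrices, so they differ by at most the sum of the differences of the factors. The same summation thus gives $\|U^\la\|_{L^\infty}\les1$. The other $L^\infty$ bounds in (b) follow from \eqref{dU} and \eqref{Asum} by induction on the order of the derivative.

In particular, multiplication by $U^\la$ is bounded on $Z^1$. In an almost optimal decomposition of $u_\la$ we therefore have $r=O_{Q^1}(x_\la)$, and (a) follows from \eqref{b1} and \eqref{b2}. This gives
\begin{equation}\label{umu}
u_\mu=O_M(\mu^{-1/2}c_\mu),\qquad u_\mu,\ \mu^{-2}\pa_tu_\mu=O_{L^4L^{2q}}(\mu^{-1}c_\mu).
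\end{equation}
Summation proves (b) for $u^\la$. Estimating $b^\mu u_\mu$ in $L^\infty$ in \eqref{Asum}, we see that $A^\la_\alpha$ obeys the same bounds as $\pa_\alpha u^\la$. Now \eqref{dU} and the chain rule yield (b), and also $A^\la_j=O_G(\la c_\la)$.

For $\alpha\geq1$, the $\mu$-th term in \eqref{Asum} has norm $\les c_\mu^2$ in $\bigcap_jL^1_jL^\infty$. In $G_\la$, the functions $u_\mu$ and $\mu^{-1}\nabla u^\mu$ are bounded by $(\la/\mu)^{1/2}c_\mu$, while $\pa_tu_\mu$, $\pa_tu^\mu$ and $\mu^{-1}\nabla\pa_tu^\mu$ are bounded by $\la\mu c_\mu$. Each further spatial derivative costs a factor $\mu$. Hence the $\mu$-th terms of $\la^{-2}\nabla A^\la_j$, $\la^{-3}\pa_tA^\la_j$ and $\la^{-2}A_0^\la$ are $O_B((\mu/\la)^{1/2}c_\mu^2)$. Moreover, $\nabla\bar A=O_B(\la)$ by Lemma \ref{static}. This proves (c).

In (d) we have $\Gamma(u^\la)=\sum_{\nu>\la}b^\nu u_\nu$ with coefficients $b^\nu$. Its norms in $L^\infty L^2$ and $L^4L^{2q}$ are thus bounded by $\la^{-\sigma}c_\la$ and $\la^{-1}c_\la$, respectively. Its derivatives are controlled by (b). It remains to use $\|f\|_{L^\infty}\les\la^{n/2}\|f\|_{L^2}+\la^{-1}\|\nabla f\|_{L^\infty}$.
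\end{proof}

Let $b$ be a coefficient at scale $\la$, and let $\Theta\in C_c^\infty$. If $\Theta(D/\la)$ has the kernel $\mathcal K$, then
\[
[\Theta(D/\la),b]f(x)=-\int_0^1\!\!\int\mathcal K(y)\,y\cdot\nabla b(x-\tau y)f(x-y)\,dy\,d\tau .
\]
This commutator therefore obeys the same estimates as multiplication by $O_{G^1}(c_\la)$. Similarly, $b-S_{\la/8}b=O_{G^1}(c_\la)$. We use these facts without further comment.

\subsection*{Interactions of high frequencies}
At scale $\nu$, let $\cW(\kappa)$ be the class of sums of boundedly many terms of the form
\[
\beta(u^\nu,U^\nu)\phi\quad\text{with $\beta$ smooth and }\|\phi\|_{X_\nu}\les\kappa,\qquad\text{or}\qquad r=O_{Q^1}(\kappa).
\]
For a smooth function $\Gamma$ on $\R^L$ we write $\Gamma^\nu=S_{\nu/8}\Gamma(u^\nu)$.

\begin{Lemma}\label{waves}
At scale $\nu$ we have
\begin{gather}
\Gamma(u^\nu)-\Gamma(u^{\nu/2})=(d\Gamma)^\nu u_\nu+r^\nu,\qquad r^\nu=O_{Q^1}(c_\nu x_\nu),\label{tay}\\
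u_\nu,\ \Gamma(u^\nu)-\Gamma(u^{\nu/2})\in\cW(x_\nu),\qquad\Gamma(u^\nu)-\Gamma^\nu\in\cW(\nu^{-\sigma}c_\nu).\label{inW}
\end{gather}
Every $f\in\cW(\kappa)$ satisfies $f=O_{W^1}(\kappa)$ and
\begin{equation}\label{Lf}
\cL f=\nu^2h+\pa_t\tilde h\ \text{ with }\ h,\tilde h=O_Q(\nu^2\kappa),\qquad O_{G^1}(1)\cdot\cL f=O_Y(\kappa).
\end{equation}
\end{Lemma}

\begin{proof}
Taylor's formula gives, for a coefficient $b$,
\begin{equation}\label{rnu}
r^\nu=(d\Gamma(u^\nu)-(d\Gamma)^\nu)u_\nu+b\star u_\nu\star u_\nu,
\end{equation}
which implies \eqref{tay}. The class $\cW(\kappa)$ is preserved by the operators $\Theta(D/\nu)$. It is also preserved when the scale is raised by a bounded factor, since $\beta(u^\nu,U^\nu)-\beta(u^{\nu/2},U^{\nu/2})$ is a coefficient times $u_\nu$. The first part of \eqref{inW} follows from the definition of $x_\nu$.

For the second part apply $1-S_{\nu/8}$ to $\Gamma(u^\nu)=\Gamma(\bar u)+\sum_{\mu\le\nu}((d\Gamma)^\mu u_\mu+r^\mu)$. The terms $(d\Gamma)^\mu u_\mu$ are annihilated if $\mu\le\nu/32$, and they belong to $\cW(x_\mu)$ otherwise. For the remaining terms use \eqref{decay} and $\nabla\Gamma(\bar u)\in H^\infty$.

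The decomposition in \eqref{Lf} is clear for $f=r$. For $f=a\phi$ it follows from
\begin{equation}\label{comm}
[\cL,a]\phi=\pa_t(a_t\phi)+a_t\phi_t+[\Delta^2,a]\phi
\end{equation}
and from \eqref{res} applied to $\cL\phi$. The last claim is then a consequence of $G\cdot Q\subset C$.
\end{proof}

The main step concerns the low frequency output $[F]_\nu=\big(\sum_{\la\le\nu}\la^{2\sigma}\|D_\la F\|_{Y_\la}^2\big)^{1/2}$.

\begin{Lemma}\label{hl}
At scale $\nu$ the following holds.
\begin{itemize}
\item[(a)] If $r=O_{Q^1}(1)$ and $h,\tilde h\in O_{L^2L^q}(1)\cap O_{L^\infty L^q}(\nu)$, then $[r(\nu^2h+\pa_t\tilde h)]_\nu\les\nu^\sigma$.
\item[(b)] If $f,g\in\cW(1)$, then $[g\,\cL f]_\nu\les\nu^{2\sigma}$.
\end{itemize}
\end{Lemma}

\begin{proof}
In this proof, differences in pair norms always carry the factor $\varkappa^{-1}\nu^{-\theta}$. Call a sequence $(\gamma_\la)_{\la\le\nu}$ \emph{good} if $\sum(\la/\nu)^{2(\sigma-1-\theta)}\gamma_\la^2\les1$. Sequences bounded in $\ell^2$ are good. So is $\la^{n/q-1}\ell_\la$, where $\ell_\la=1+\sum_{\la<\mu\le\nu}\mu^{n/2-\sigma}$. Indeed, for $n=1$ it is $O(\la^{-1/2})$, and for $n\geq2$ we have $\sigma-1-\theta>0$. In order to prove $[F]_\nu\les\kappa\nu^{\sigma-1}$, it suffices to write $F=F_1+\pa_tF_2$, possibly depending on $\la$, with
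\begin{equation}\label{goal}
\|D_\la F_1\|_{Z^*_\la}+\la^2\|D_\la F_2\|_{Z_\la^*}+\|D_\la F_2\|_{Q_\la}\les\kappa\la\gamma_\la
\end{equation}
for a good sequence. Bernstein's inequality gives
\begin{align}
\|D_\la z\|_{Q_\la}&\les\la\big(\|D_\la z\|_{L^2L^2}+\la^{n/q-1}\|z\|_{L^\infty L^{p_0}}\big),\label{lowQ}\\
\|D_\la z\|_{Z^*_\la}&\les\la^{n/q}\min\{\|z\|_{L^1L^{p_0}},\nu^{\sigma-1}\|z\|_{L^1L^1}\}.\label{lowZ}
\end{align}
If $z$ is bounded in $L^2L^2\cap L^\infty L^{p_0}$, the bracket in \eqref{lowQ} is good by orthogonality.

(a) Take $F_1=\nu^2rh-r_t\tilde h$ and $F_2=r\tilde h$. Then $F_1$ and $\nu^2F_2$ have norm $\les\nu$ in $L^1L^{p_0}$. Since $\|\tilde h\|_{L^\infty}\les\nu^2$, the function $F_2$ has norm $\les\nu$ in $L^2L^2\cap L^\infty L^{p_0}$. This gives \eqref{goal} with $\kappa=\nu$.

(b) Let $\kappa=\nu^{\sigma+1}$. We may assume that all functions are scalar.

\emph{Step 1.} Suppose that $K^0$ and $\nu^{-1}K^j$ are sums of products $O_Q(\nu^2)\cdot O_W(1)$. By \eqref{hold}, \eqref{b2} and \eqref{b3},
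\[
\|K^j\|_{M^*}\les\nu^{3/2},\qquad\|K^0\|_{L^{4/3}L^{p'}}\les\nu^\sigma,\qquad\|K^0\|_{L^2L^2\cap L^\infty L^{p_0}}\les\kappa .
\]
For $F=\pa_\alpha K^\alpha$, the first two terms in \eqref{goal} are thus $\les\kappa\la(\la/\nu)^{1/2}$, and the third is covered by \eqref{lowQ}.

If $g=O_{Q^1}(1)$, then (b) follows from (a), \eqref{Lf} and Bernstein's inequality. If $f=O_{Q^1}(1)$, Green's identity gives $g\cL f=f\cL g+\pa_\alpha K^\alpha$ with $K$ as above, and (b) follows again.

\emph{Step 2.} It remains to treat $f=a\phi$ and $g=b\psi$, where $\phi,\psi$ are bounded in $X_\nu$. Here $a=a^\nu$ and $b=b^\nu$, where $a^\mu,b^\mu$ are fixed smooth functions of $(u^\mu,U^\mu)$. Moving all derivatives but one away from $a$, we obtain
\[
\psi[\cL,a]\phi=\pa_\alpha a\,J^\alpha+\pa_\alpha K^\alpha .
\]
Here $J^0=\phi_t\psi-\phi\psi_t$ and $K^0=a_t\phi\psi$. The $J^j$ are sums of terms $\nabla^i\phi\star\nabla^{3-i}\psi$, and the $K^j$ are sums of terms $\nabla^{i_1}a\star\nabla^{i_2}\phi\star\nabla^{i_3}\psi$ with $i_1\ge1$ and $i_1+i_2+i_3=3$. The identity holds for arbitrary $a$. Integrating it for test functions $a$, we find
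\[
\pa_\alpha J^\alpha=\psi\cL\phi-\phi\cL\psi .
\]
Fix $\la\le\nu$ and put $a_\mu=a^\mu-a^{\mu/2}$, $b_\mu=b^\mu-b^{\mu/2}$. Telescoping yields
\begin{gather*}
b\,\pa_\alpha a=b^\la\pa_\alpha a^\la+\pa_\alpha\pi+\rho_\alpha,\\
\pi=\sum_{\la<\mu\le\nu}b^{\mu/2}a_\mu,\qquad\rho_\alpha=\sum_{\la<\mu\le\nu}(b_\mu\pa_\alpha a^\mu-a_\mu\pa_\alpha b^{\mu/2}).
\end{gather*}
Consequently,
\begin{equation}\label{null}
\begin{split}
g\cL f={}&\big[ab\,\psi\cL\phi-\pi\,\pa_\alpha J^\alpha-\pa_\alpha b\,K^\alpha+\rho_\alpha J^\alpha\big]\\
&+\pa_\alpha(bK^\alpha)+b^\la\pa_\alpha a^\la J^\alpha+\pa_\alpha(\pi J^\alpha).
\end{split}
\end{equation}

\emph{Step 3.} The functions $a_\mu,b_\mu$ are coefficients times $u_\mu$. Lemma \ref{coef}, \eqref{umu} and $\sum c_\mu^2\les1$ thus give
\begin{gather*}
\|\pi\|_{L^\infty}\les\ell_\la,\qquad\|\pi\|_M\les\la^{-1/2}c_\la,\qquad\|\pi\|_{L^4L^{2q}}\les\la^{-1}c_\la,\\
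\|\rho_j\|_{\bigcap_lL^1_lL^\infty}+\|\rho_0\|_{L^2L^q}\les1 .
\end{gather*}
The bracket in \eqref{null} has norm $\les\nu^2\ell_\la$ in $L^1L^1$. For its first two terms this follows from $Z\cdot Z^*\subset L^1L^1$. The third is a sum of products of two factors in $O_Q(\nu^2)$. In $\rho_jJ^j$ we estimate $\phi,\psi$ in $\Sigma$, and in $\rho_0J^0$ we estimate them in $L^4L^p$. By \eqref{lowZ}, the bracket satisfies \eqref{goal}.

Step 1 applies to $\pa_\alpha(bK^\alpha)$. Next, $\|J^0\|_{L^2L^2\cap L^\infty L^{p_0}}\les\kappa$ by \eqref{b3}. Using also \eqref{hold}, we obtain
\begin{align*}
\la^{\sigma-1/2}\big(\|b^\la\pa_ja^\la J^j\|_{M^*}+\la\|\pi J^j\|_{M^*}\big)&\les\la^\sigma c_\la\nu^2\le\kappa\la c_\la,\\
\|b^\la\pa_ta^\la J^0\|_{L^{4/3}L^{p'}}+\la^2\|\pi J^0\|_{L^{4/3}L^{p'}}&\les\kappa\la c_\la .
\end{align*}
Finally, we apply \eqref{lowQ} to $\pi J^0$. Its norm in $L^2L^2\cap L^\infty L^{p_0}$ is $\les\kappa\ell_\la$, which suffices for $n\ge2$. For $n=1$ we also use
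\[
\big\|\,\|D_\la(\pi J^0)\|_{L^2L^2}\big\|_{\ell^2_\la}\les\sum\nolimits_{\mu\le\nu}\|b^{\mu/2}a_\mu J^0\|_{L^2L^2}\les\kappa .\qedhere
\]
\end{proof}

\subsection*{Paralinearization}
From now on, $e_\la$ denotes any sequence such that $\|e\|_m\les\eps\|x\|_m$ for all weights $m$.

\begin{Prop}\label{para}
For smooth $\Gamma$ we have
\begin{align}
\Gamma(u)&=\Gamma(u^\Lambda)+\sum\nolimits_{\nu>\Lambda}(d\Gamma)^\nu u_\nu+r,&\|D_\la r\|_{Q^1_\la}&\le e_\la,\label{p1}\\
\Gamma(u)\cL u&=\Gamma(u^\Lambda)\cL u^\Lambda+\sum\nolimits_{\nu>\Lambda}\Gamma^\nu\cL u_\nu+F,&\|D_\la F\|_{Y_\la}&\le e_\la.\label{p2}
\end{align}
Moreover, for test functions $z$ and $\la\ge\Lambda$,
\begin{equation}\label{weak}
|\langle P(u^\la)\cL u^\la,z\rangle|\le C_z\sum\nolimits_{\nu>\la}c_\nu^2 .
\end{equation}
\end{Prop}

\begin{proof}
As $u$ is regular, $\Gamma(u^\nu)\to\Gamma(u)$ and $\Gamma(u^\nu)\cL u^\nu\to\Gamma(u)\cL u$ in distributions. In particular, $r=\sum_{\nu>\Lambda}r^\nu$. By \eqref{rnu}, \eqref{inW} and \eqref{b3}, both $\nu^2r^\nu$ and $\pa_tr^\nu$ have norm $\les\nu c_\nu x_\nu$ in $L^2L^2\cap L^\infty L^{p_0}$. Thus \eqref{lowQ} yields
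\[
\Big(\sum\nolimits_{\la\le\nu}\la^{2\sigma}\|D_\la r^\nu\|_{Q^1_\la}^2\Big)^{1/2}\les\nu^\sigma c_\nu x_\nu .
\]
For $\la>\nu$ we use \eqref{decay}. The sequence $\|D_\la r^\nu\|_{Q^1_\la}$ therefore has $m$-norm $\les m(\nu)c_\nu x_\nu$. Now \eqref{p1} follows from
\begin{equation}\label{CS}
\sum\nolimits_{\nu>\Lambda}m(\nu)c_\nu x_\nu\les\eps\|x\|_m .
\end{equation}

Next we claim that, at each scale $\nu>\Lambda$,
\begin{equation}\label{Llow}
\cL u^{\nu/16}=\nu^2h+\pa_t\tilde h,\qquad h,\tilde h\in O_{L^2L^q}(\eps)\cap O_{L^\infty L^q}(\nu\eps).
\end{equation}
Write $\cL u_\mu=\mu^2h_\mu+\pa_t\tilde h_\mu$. For $\mu\le\Lambda$ we take $\tilde h_\mu=\pa_tu_\mu$, and for $\mu>\Lambda$ we apply $\tD_\mu$ to \eqref{Lf}. The norms of $h_\mu,\tilde h_\mu$ in $L^\infty L^q$ are $\les\mu c_\mu$. In $L^2L^q$ they are $\les T^{1/2}\mu c_\mu$ in the first case and $\les c_\mu$ in the second. Since $2\le q<\infty$, the Littlewood--Paley inequality allows us to sum the latter bounds in $\ell^2$. Adding $\nu^{-2}\Delta^2\bar u$ to $h$, we obtain \eqref{Llow}.

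Bernstein's inequality also gives $\tilde h\in O_{L^2L^\infty}(\nu\eps)\cap O_{L^\infty}(\nu^2\eps)$. As $L^4L^p\cdot L^2L^q\subset L^{4/3}L^{p'}$, it follows that
\begin{equation}\label{wL}
O_{W^1}(1)\cdot\cL u^{\nu/16}=O_Y(\eps).
\end{equation}

Now $F$ is the sum over $\nu>\Lambda$ of
\begin{align*}
&\Gamma(u^\nu)\cL u^\nu-\Gamma(u^{\nu/2})\cL u^{\nu/2}-\Gamma^\nu\cL u_\nu\\
&\quad=(\Gamma(u^\nu)-\Gamma^\nu)\cL u_\nu+(\Gamma(u^\nu)-\Gamma(u^{\nu/2}))\cL(u^{\nu/2}-u^{\nu/16})\\
&\qquad+r^\nu\cL u^{\nu/16}+((d\Gamma)^\nu u_\nu)\cL u^{\nu/16}.
\end{align*}
The last term has frequency $\sim\nu$ and is $O_Y(\eps x_\nu)$ by \eqref{wL}. The other three are $O_Y(c_\nu x_\nu)$ by Lemma \ref{waves}, \eqref{b2} and \eqref{wL}. They satisfy $[\,\cdot\,]_\nu\les\nu^\sigma c_\nu x_\nu$ by Lemma \ref{hl}. Hence \eqref{decay} and \eqref{CS} imply \eqref{p2}.

When tested with $z$, these three terms are bounded by $C_zc_\nu^2$. The two terms of frequency $\sim\nu$ decay rapidly in $\nu$. Since $P(u)\cL u=0$, summation over $\nu>\la$ proves \eqref{weak}.
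\end{proof}

\section{The a priori estimate}\label{s:apr}
We first improve the bounds on $x$. It is important that the constant in front of the low frequency data does not depend on $R$.

\begin{Prop}\label{impr}
Assume \eqref{H} with $\eps\le\eps_0(R)$ small. There are $\Lambda_1\ge\Lambda$ and $T_1>0$, depending on $R,\eps,\Lambda$, such that for $T\le T_1$
\[
x_\la\le2x^0_\la+e_\la\quad(\la\le\Lambda_1),\qquad x_\la\les x^0_\la+e_\la\quad(\la>\Lambda_1).
\]
\end{Prop}

\begin{proof}
The functions $\nabla u^\Lambda$ and $\pa_tu^\Lambda$ are bounded in each $L^\infty H^i$ by $C(\Lambda,i)\sum_{\mu\le\Lambda}x_\mu$. For $\la\geq2$ this implies
\[
\|D_\la\Pi(u^\Lambda)\|_{Q^1_\la}+\|D_\la(P(u^\Lambda)\cL u^\Lambda)\|_{Y_\la}\le C(R,\Lambda)\la^{-k-1}\sum\nolimits_{\mu\le\Lambda}x_\mu .
\]
We fix $\Lambda_1\ge2^{10}\Lambda$ so large that the right-hand side is of the form $e_\la$ for $\la>\Lambda_1$.

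\emph{Step 1: The equations at high frequency.} Let $\la>\Lambda_1$. We work at scale $\la$ and abbreviate $P=P(u^\la)$, $U=U^\la$, $A=A^\la$. Apply $D_\la$ to \eqref{p1} for the function $\Pi$ and to \eqref{p2} for the projection. The left-hand sides are $u_\la$ and $0$, and only $\nu\sim\la$ contribute to the sums. For these $\nu$ we have $\Gamma^\nu-\Gamma(u^\la)=O_{G^1}(c_\la)$. Also $d\Pi(u^\la)-P=O_{G^1}(c_\la)$ by Lemma \ref{coef}(d). Commuting $D_\la$ with $P$ and using \eqref{Lf}, we obtain
\begin{equation}\label{sys}
(1-P)u_\la=O_{Q^1}(e_\la),\qquad P\cL u_\la=O_Y(e_\la).
\end{equation}
By the Leibniz rule, it follows that
\begin{equation}\label{normal}
(1-P)\nabla^iu_\la=O_Q(\la^ie_\la),\qquad(1-P)\pa_tu_\la=O_Q(\la^2e_\la).
\end{equation}

\emph{Step 2: The gauge transformation.} For small $\eps$, Lemma \ref{coef}(d) shows that $u^\la$ stays close to $N$. Therefore $P^2=P$ and $P\,\pa_\alpha P\,P=0$. For $V=U^TP$, equation \eqref{dU} then gives
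\begin{equation}\label{dV}
\pa_\alpha V=-A_\alpha V+U^T\pa_\alpha P\,(1-P).
\end{equation}
We write $\cL(Vu_\la)=V\cL u_\la+[\cL,V]u_\la$. The first term is $O_Y(e_\la)$ by \eqref{sys}. In the second we use \eqref{comm}, expand $[\Delta^2,V]u_\la$ into terms $\nabla^i(\pa_jV\,\nabla^{3-i}u_\la)$, and insert \eqref{dV}.

The second summand of \eqref{dV} contributes $O_Y(e_\la)$, by \eqref{normal} and $G\cdot Q\subset C$. By Lemma \ref{coef}, so do all terms containing $A_0$, a derivative of $A_j$, or a product of $A_j$ with a derivative of $V$. This leaves
\[
\cL(Vu_\la)=-4A\cdot\nabla\Delta(Vu_\la)+O_Y(e_\la).
\]
Let $\psi=\tD_\la(Vu_\la)=Vu_\la+O_{Q^1}(e_\la)$. The commutator $[\tD_\la,A]$ is controlled by $\la^{-1}\nabla A$, so that
\[
\cL\psi+4A\cdot\nabla\Delta\psi=f+\pa_t\tD_\la g,\qquad\|f\|_{Z^*}+\|g\|_C\les\la^2e_\la .
\]
Put $\rho=\mathcal R\tD_\la g$ and $\phi=\psi-\rho$. Then $\rho$ and $\la^{-2}\rho_t$ are $O_C(e_\la)$, and $\cL\rho=\pa_t\tD_\la g-\la^2\rho_t+\Delta^2\rho$. Hence
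\[
\|\cL\phi+4A\cdot\nabla\Delta\phi\|_{Z^*}\les\la^2e_\la,\qquad|\phi[0]|_\la\les x^0_\la+e_\la .
\]
In particular $\phi\in X_\la$, and Lemma \ref{mag} yields $\|\phi\|_{X_\la}\les x^0_\la+e_\la$. By \eqref{sys} we have $u_\la=U\phi+O_{Q^1}(e_\la)$. Applying $\tD_\la$, we conclude that $x_\la\les x_\la^0+e_\la$.

\emph{Step 3: Low frequencies.} Let $\la\le\Lambda_1$ and $\Lambda_1^2T\le1$. Combining \eqref{p1} for $\Pi$ with \eqref{p2} for $d\Pi$, we get
\[
\cL(u-r)=\mathcal N(u^\Lambda)+\sum\nolimits_{\nu>\Lambda}[\cL,(d\Pi)^\nu]u_\nu-F .
\]
Apply $D_\la$ and \eqref{comm}. This gives $\pa_t(\pa_tu_\la-g)=f+h$ with
\[
\|g\|_{L^\infty L^2}+\|f\|_{Z^*_\la}\les\la^2e_\la,\qquad\|h\|_{L^\infty L^2}\le C(R,\Lambda_1)\sum\nolimits_{\mu\le8\Lambda_1}x_\mu .
\]
Here $g$ contains $\pa_tD_\la r$ and the terms $D_\la(\pa_t(d\Pi)^\nu\,u_\nu)$, the function $f$ contains $\Delta^2D_\la r$, and $D_\la F$ is split between $f$ and $\pa_tg$. All other terms are put into $h$. We may assume that $f$ has frequency $\les\la$, so that $\|\int_0^tf\|_{L^2}\les\|f\|_{Z^*_\la}$ by \eqref{res}. Integrating in time, we find $\|u_\la\|_{(L^\infty L^2)^1}\le|u_\la[0]|_\la+e_\la$ if $T_1$ is small. The choice $\phi=0$ in the definition of $x_\la$ finishes the proof.
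\end{proof}

For data we put $\|(u_0,v_0)\|_m=\|y\|_m$, where $y_\la=\la^{-1}\|D_\la\nabla u_0\|_{L^2}+\la^{-2}\|D_\la v_0\|_{L^2}$. For $m=\la^s$ this is equivalent to the quantity $\|(u_0,v_0)\|_s$ from the introduction.

\begin{Prop}\label{apriori}
For each $R_0\ge1$ there are $\eps_*,C_*>0$, and for each $\Lambda_0$ there is $T_*>0$, with the following property. Let
\[
\cU=\{(u_0,v_0)\in\cD^\sigma:\|(u_0,v_0)\|_\sigma<R_0,\ \|(1-S_{\Lambda_0})(u_0,v_0)\|_{H^\sigma\times H^{\sigma-2}}<\eps_*\}.
\]
Let $u',u''$ be regular solutions on $[0,T]$, $T\le T_*$, with data in $\cU$ and $d_\sigma(u'[0],u''[0])\le1$. Then
\begin{equation}\label{lip}
d_{\sigma-\theta}(u'[t],u''[t])\le C_*d_{\sigma-\theta}(u'[0],u''[0]),\qquad 0\le t\le T .
\end{equation}
If $u'=u''$ is smooth, then for every weight $m$
\begin{equation}\label{tame}
\sup\nolimits_{t\le T}\|u'[t]\|_m+\|x\|_m\le C_*\|u'[0]\|_m .
\end{equation}
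\end{Prop}

\begin{proof}
Each $x_\la$ is nondecreasing in $T$ and tends to $x_\la^0$ as $T\to0$. It is also continuous in $T$. Indeed, a decomposition on $[0,T]$ extends to $[0,T']$ by solving $\cL\phi=0$ for $t>T$. This preserves $\|\phi\|_{X_\la}$ and increases the norm of $r$ by $O(|T'-T|^{1/2})$. The choice $\phi=0$ shows that $\|x\|_\sigma<\infty$ for regular solutions and that $\|x\|_m<\infty$ for smooth ones. By dominated convergence, $\|x\|_\sigma$ and $\|x\|_{m_\Lambda}$ are continuous in $T$.

Take any $\varkappa>\eps_*^{-1}d_{\sigma-\theta}(u'[0],u''[0])$, where $\eps_*\le1$ is fixed below. Then $\|x^0\|_\sigma\le C_0R_0$ with $C_0=C_0(n,\sigma)\geq1$. Moreover, $\|x^0\|_{m_\Lambda}\le C_0\eps_*$ if $\Lambda$ is large in terms of $R_0,\eps_*,\Lambda_0$. Let $R=10C_0R_0$. As long as \eqref{H} holds, Proposition \ref{impr} provides $C_1=C_1(R)\ge1$ with
\[
\|x\|_m\le C_1\|x^0\|_m+C_1\eps\|x\|_m,\qquad\|x\|_\sigma\le2\|x^0\|_\sigma+C_1\|x^0\|_{m_\Lambda}+C_1\eps\|x\|_\sigma .
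\]
We choose $\eps=\min\{\eps_0,1/(2C_1)\}$, then $\eps_*=\eps/(4C_0C_1)$, then $\Lambda\geq\eps^{-8}$ as above, and finally $T_*=\min\{T_1,\eps^2\Lambda^{-2}\}$. It follows that $\|x\|_{m_\Lambda}\le\eps/2$ and $\|x\|_\sigma\le R/2$. By continuity, \eqref{H} holds on the whole interval, and we obtain \eqref{tame}. Finally, $d_{\sigma-\theta}(u'[t],u''[t])\les\varkappa\|x\|_\sigma$ gives \eqref{lip}.
\end{proof}

\section{Proof of the main theorem}\label{s:main}
\emph{Step 1: The local flow.} Let $\sigma\le s$ be admissible and $k\ge\max\{s+1,\lfloor n/2\rfloor+3\}$. The sets $\cU$ are open in $\cD^\sigma$, and every compact subset of $\cD^\sigma$ lies in one of them. By \eqref{tame} with $m=\la^k$ and the blow-up criterion of \cite{HLSS}, smooth data in $\cU$ give smooth solutions on $[0,T_*]$.

Smooth data are dense in $\cD^s$ by Lemma \ref{dense}. Consider smooth data converging in $\cD^s$ to a point of $\cU$. Their high frequency tails are uniformly small. Hence they are bounded in $\|\cdot\|_m$ for some weight with $\la^{-s}m(\la)\to\infty$. By \eqref{tame}, the solutions have uniformly small tails in $H^s\times H^{s-2}$. By \eqref{lip}, they form a Cauchy sequence for $d_{\sigma-\theta}$. They therefore converge in $C([0,T_*],\cD^s)$; note that the constraints pass to the limit.

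As this holds for every such sequence, the flow extends continuously to $\cU\cap\cD^s$, and \eqref{lip} persists. The bound on $\|x\|_m$ shows that the right-hand side of \eqref{weak} tends to $0$ uniformly along the sequence. Thus the limit solves \eqref{eq} in the sense stated in (a). For $s\ge2$ one can also pass to the limit directly in $P(u)\cL u=0$.

\emph{Step 2: Uniqueness and continuous dependence.} By Step 1, every $\cD^s$-solution agrees with the local flow for a short time after any $t_0$. This gives uniqueness and a maximal solution. If $s-1$ is admissible, all distributional solutions continuous in $\cD^s$ are regular for $\sigma=s-1$, and \eqref{lip} gives uniqueness among them.

For (b), take $\sigma=s$ and a set $\cU$ containing the compact set $\{u[t]:t\le T_0\}$. Then compose finitely many local flows.

\emph{Step 3: The existence time.} If $T_m<\infty$ and the orbit is relatively compact in $\cD^\sigma$, then it lies in one set $\cU$, and Step 1 extends $u$ beyond $T_m$ in $\cD^s$. This proves the first claim in (c). It also shows that $T_m$ is the same for $\sigma$ and $s$.

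If $s>n/2$ and $(n,s)\ne(1,1)$, there is an admissible $\sigma<s$. Then all data with $\|(u_0,v_0)\|_s\le R$ lie in one set $\cU$, which bounds $T_m$ from below. If $n=s=1$, we use that
\[
\|(u_0(\rho\,\cdot),\rho^2v_0(\rho\,\cdot))\|_1\le\rho^{1/2}\|(u_0,v_0)\|_1\qquad(0<\rho\le1)
\]
to rescale the data into a fixed set $\cU$. This completes (a) and gives the second claim in (c).

\emph{Step 4: The integral criterion.} By (a) we may assume $s=l+2$ with $l=\lfloor n/2\rfloor+1$. Smooth solutions satisfy $\cL u=d^2\Pi(u)(u_t,u_t)+(1-P(u))\Delta^2u$. Moser's estimate bounds $\nabla^l$ of the first term in $L^2$ by $C(\|u_t\|_{L^\infty}+\|u_t\|_{L^\infty}^2)\|u[t]\|_s$. We test the $l$ times differentiated equation with $\nabla^lu_t$ and use Lemma \ref{energy} for the second term. Together with conservation of energy and $\frac d{dt}\|\nabla u\|_{L^2}^2\le\|u_t\|_{L^2}^2+\|\Delta u\|_{L^2}^2$, Gronwall's inequality gives
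\[
\|u[t]\|_s\les\|u[0]\|_s\exp\Big(C\int_0^t1+\|\nabla u\|_{L^\infty}^2+\|u_t\|_{L^\infty}^2\,d\tau\Big).
\]
The constants depend only on $N$ and $n$. By (b), this estimate extends to $\cD^s$-solutions, and \eqref{bu} follows from Step 3.\qed

\section{Optimality of the range}\label{s:sharp}
We prove Theorem \ref{sharp}. Since $N$ contains no line, there is a unit speed geodesic $\gamma$ with $\mathbf n:=\gamma''(0)\ne0$. Put $y_0=\gamma(0)$ and $f(x)=e^{-|x|^2}$, and let $k$ be large.

\emph{Case 1: $n\le2$.} For small $\eta>0$ let $u$ be the solution with data $(\gamma(\eta f),0)$. By \eqref{tame}, we have $\|u-y_0\|_{H^k}+\|u_t\|_{H^{k-2}}\les\eta$ on a fixed time interval. With $\varphi=\cos(t\Delta)f$, Duhamel's formula gives
\[
(u-y_0,u_t)=\eta(\varphi,\varphi_t)\gamma'(0)+O(\eta^2)\quad\text{in }L^2 .
\]
Writing $N$ as a graph over $T_{y_0}N$, we infer $u_t\cdot\mathbf n=\eta^2|\mathbf n|^2\varphi\varphi_t+O(\eta^3)$ in $L^1$. Fix a small $t_0>0$ with $\int\varphi\varphi_t(t_0)\,dx<0$. There is $c>0$ such that $|\widehat{u_t}(t_0,\xi)|\ge c\eta^2$ for $|\xi|\le c$ and small $\eta$. For large $\rho$, the solution $\tilde u=u(\rho^2t,\rho x)$ thus satisfies
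\[
d_s(\tilde u[0],(y_0,0))\les\eta\rho^{s-n/2},\qquad\|\tilde u_t(\rho^{-2}t_0)\|_{H^{s-2}}\gtrsim\eta^2\rho^{2-n}\big\|\langle\xi\rangle^{s-2}\big\|_{L^2(|\xi|\le c\rho)}.
\]
Now let $\rho\to\infty$. For $n=1$ and $s<1$ take $\eta=\rho^{-1/2}\log\rho$. For $n=2$ and $s=1$ the last norm is $\sim(\log\rho)^{1/2}$, and we take $\eta=(\log\rho)^{-1/8}$. For $n=2$ and $s<1$ keep $\eta$ fixed.

\emph{Case 2: $n\ge3$.} Let $u$ solve $u_{tt}+\delta^2\Delta^2u\perp T_uN$ with data $(y_0,f\gamma'(0))$, where $0<\delta<1$. Then $\tilde u=u(\rho^2t/\delta,\rho x)$ solves \eqref{eq}. We compare $u$ with $g=\gamma(tf)$ on a fixed interval $[0,t_1]$. With $F=(1-P(u))\Delta^2u$, the difference $w=u-g$ satisfies
\begin{equation}\label{weq}
w_{tt}+\delta^2\Delta^2w=d^2\Pi(u)(u_t,u_t)-d^2\Pi(g)(g_t,g_t)+\delta^2F-\delta^2\Delta^2g .
\end{equation}
Let $\mathcal E=\|w\|_{H^k}^2+\|w_t\|^2_{H^k}+\delta^2\|\Delta w\|_{H^k}^2$. As long as $\mathcal E\le1$, we have $\|\nabla u\|_{H^{k+1}}\les\delta^{-1}$ and $\|\nabla u\|_{H^k}\les\delta^{-1/2}$. Lemma \ref{energy} then gives $|\langle F,u_t\rangle_{H^k}|\les\delta^{-3/2}$, while $|\langle F,g_t\rangle_{H^k}|\les\|F\|_{L^2}\les1$. Hence $\mathcal E'\les\mathcal E+\delta^{1/2}$. For small $\delta$, the solution therefore exists on $[0,t_1]$, and $\mathcal E\les\delta^{1/2}$ there.

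By \eqref{weq}, $w_{tt}+\delta^2\Delta^2u\to0$ in $L^1\cap L^2$ as $\delta\to0$. Since $s-2>-3/2\geq-n/2$, we conclude that $u_t\to g_t$ in $\dot H^{s-2}$. Given $B>0$, define $\rho$ by $\rho^{s-n/2}=B\delta$. As $\delta\to0$ we have $\rho\to\infty$ and, for $t\le t_1$,
\[
\|\tilde u(\delta\rho^{-2}t)-y_0\|_{H^s}\to0,\qquad\|\tilde u_t(\delta\rho^{-2}t)\|_{H^{s-2}}\to Ba(t),\quad a(t):=\|g_t(t)\|_{\dot H^{s-2}}.
\]
We have $|g_t|=f$ and $g_t=t^{-1}f|\nabla f|^{-2}\nabla f\cdot\nabla g$ for $x\neq0$. As $g$ is bounded, $\widehat{g_t}(t)\to0$ pointwise and boundedly as $t\to\infty$, whereas its $L^2$ norm is constant. Thus $a(t)\to\infty$ if $s>2$, and $a(t)\to0$ if $s<2$. Choose $t_1$ large, $B=a(t_1)^{-1/2}$, and then $\delta$ small. For $s>2$ this gives the required solutions. For $s<2$ we run them backwards from the time $\delta\rho^{-2}t_1$.\qed

\smallskip
If $n\ge5$, the data obtained for $s\in(2,n/2)$ also tend to $(y_0,0)$ in $\cD^2$. Hence the bound $\|u[t]\|_s\les\|u[0]\|_s$ from \eqref{tame} fails for $\sigma=2$, as claimed in the introduction.

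\appendix
\section{Proof of Lemma \ref{flat}}\label{a:lin}
By a partition of unity it suffices to estimate $\Theta(D/\la)\Psi$, where $\Theta\in C_c^\infty$ is supported in a coordinate half space, say $\xi_1>0$. We then replace $\Sigma,\Sigma^*$ by $L^\infty_1L^2,L^1_1L^2$. The kernel $\mathcal K$ of $e^{it\Delta}\Theta(D/\la)$ satisfies $|\mathcal K|\les\la^n(1+\la^2|t|)^{-n/2}$. By nonstationary phase,
\begin{equation}\label{ker}
|\mathcal K(t,x)|\le C_i\la^n(1+\la|x|+\la^2|t|)^{-i}\qquad\text{if }|x|\ge C\la|t|\text{ or }tx_1\le0 .
\end{equation}
Let $\kappa_j(x_j)$ be the supremum of $|\mathcal K|$ over $|t|\le1$ and the other spatial variables. Since $\sigma$ is admissible,
\[
\|\kappa_j\|_{L^1}\les\la^{n-1}\int_0^{C\la^2}(1+y)^{-n/2}\,dy\les\la^{2\sigma-1}.
\]
For $f\in L^2_jL^1$ and $g\in L^2_lL^1$, let $F(y_j)$ and $G(x_l)$ be the inner $L^1$ norms. We use $|\mathcal K|\le(\kappa_j\kappa_l)^{1/2}$ and the Cauchy--Schwarz inequality with the weight $G(x_l)/F(y_j)$ to obtain
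\[
\iint|\mathcal K(t-\tau,x-y)f(\tau,y)g(t,x)|\le\big(\|\kappa_j\|_{L^1}\|G\|_{L^2}^2\big)^{1/2}\big(\|\kappa_l\|_{L^1}\|F\|_{L^2}^2\big)^{1/2}.
\]
This bounds the Duhamel operator from $M^*$ to $M$. By $TT^*$, it also bounds free solutions in $M$. Their bound in $L^\infty_1L^2$ follows from Plancherel's theorem, and the bound in $L^4L^p$ is a Strichartz estimate (combined with $T\le1$ if $n=1$). Minkowski's inequality now covers sources in $L^1L^2$.

For a source $f\in L^1_1L^2$, let $f_y$ be its restriction to $x_1=y$, viewed as a measure on this hyperplane. By the dual of the smoothing estimate, $\mathcal K*f_y$ is a free solution with $L^2$ norm $\les\la^{-1/2}\|f_y\|_{L^2}$. The difference
\[
(1_{t>0}\mathcal K)*f_y-1_{x_1>y}\,\mathcal K*f_y
\]
only involves the region $tx_1\le0$ in \eqref{ker}. It is thus dominated by $z=\la^n(1+\la^2|x|^2+\la^4t^2)^{-i}*|f_y|$ with $i$ large. Young's inequality gives $z=O_{Q^1}(\la^{-1/2}\|f_y\|_{L^2})$. By \eqref{b1} and integration in $y$, the Duhamel term satisfies all bounds in $Z_\la$.

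By duality and time reversal, the bounds in $L^\infty L^2$ and $L^\infty_1L^2$ follow for all four types of sources. The bound from $L^{4/3}L^{p'}$ to $L^4L^p$ is the inhomogeneous Strichartz estimate. It remains to prove the bound from $L^{4/3}L^{p'}$ to $M$, since its dual is the last case.

Without the restriction $\tau<t$, this bound follows from the estimates for free solutions. As in Christ and Kiselev \cite{CK}, divide $I$ into $2^i$ intervals on each of which $f$ has norm $2^{-3i/4}\|f\|$. Decompose $\{\tau<t\}$ into products of sibling intervals of these partitions. The square of the norm of $L^2_jL^\infty$ is subadditive over disjoint time intervals. Hence generation $i$ contributes a factor $2^{i/2-3i/4}$, which is summable.\qed

\section{Approximation of the initial data}
\begin{Lemma}\label{dense}
If $s$ is admissible, then $\bigcap_k\cD^k$ is dense in $\cD^s$.
\end{Lemma}

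\begin{proof}
Let $y_\la=S_\la u_0$. Averaging over balls of radius $\la^{-1}$ gives
\[
\|\operatorname{dist}(y_\la,N)\|_{L^\infty}\les\la^{-1}\|\nabla y_\la\|_{L^\infty}+\la^{n/2}\|u_0-y_\la\|_{L^2}\to0 .
\]
With $a_\la=d\Pi(y_\la)$, the data $(\Pi(y_\la),a_\la S_\la v_0)$ thus lie in every $\cD^k$ for large $\la$. The product estimate
\[
\|af\|_{H^r}\les(\|a\|_{L^\infty}+\|\nabla a\|_{H^{s-1}})\|f\|_{H^r}
\]
holds for $|r|\le s$ if $s>n/2$, and for $|r|<s$ if $s=n/2$. Together with Moser's estimate, it shows that the $a_\la$ are uniformly bounded multipliers on $H^{s-1}$ and $H^{s-2}$. They converge strongly to $P(u_0)$ on both spaces, since for $f\in C_c^\infty$ the products $a_\la f$ are bounded in $H^s$ and converge in $L^2$. Hence $\nabla\Pi(y_\la)=a_\la\nabla y_\la\to\nabla u_0$ in $H^{s-1}$ and $a_\la S_\la v_0\to v_0$ in $H^{s-2}$. Finally, $\|\Pi(y_\la)-u_0\|_{L^2}\les\|y_\la-u_0\|_{L^2}\to0$.
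\end{proof}

\section{An energy inequality}
The following lemma uses the cancellation from \cite[Section 4]{HLSS}, with a more economical interpolation.

\begin{Lemma}\label{energy}
Let $(u,v)\in\bigcap_k\cD^k$ and $F=(1-P(u))\Delta^2u$. For every spatial derivative $\pa^l$ of order $l\ge1$,
\[
\Big|\int\pa^lF\cdot\pa^lv\,dx\Big|\les\|\nabla u\|_{L^\infty}\|\nabla^{l+2}u\|_{L^2}\big(\|\nabla u\|_{L^\infty}\|\nabla^lv\|_{L^2}+\|v\|_{L^\infty}\|\nabla^{l+1}u\|_{L^2}\big).
\]
\end{Lemma}

\begin{proof}
Let $P=P(u)$. Since $PF=0$ and $Pv=v$, the integrand equals $[P,\pa^l]F\cdot\pa^lv+\pa^lF\cdot[\pa^l,P]v$. After one integration by parts, the integral is bounded by
\[
\|[P,\pa^l]F\|_{L^2}\|\nabla^lv\|_{L^2}+\|\nabla^{l-1}F\|_{L^2}\|\nabla[\pa^l,P]v\|_{L^2}.
\]
Moser's estimate controls the last factor by the bracket in the assertion.

Put $d=l+2$. Since $u$ is bounded, the Gagliardo--Nirenberg inequalities for $u$ and $\nabla u$ give
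\[
\|\nabla^iu\|_{L^{2/\vartheta}}\les\|\nabla u\|_{L^\infty}^{i-d\vartheta}\|\nabla^du\|_{L^2}^\vartheta,\qquad\tfrac{i-1}{d-1}\le\vartheta\le\tfrac id,\quad 1\le i\le d .
\]
In a product of at least $j+1$ such factors with total order $d+j$, the exponents $\vartheta$ can be chosen with sum $1$. Its $L^2$ norm is then $\les\|\nabla u\|^j_{L^\infty}\|\nabla^du\|_{L^2}$. As $F=\Delta^2\Pi(u)-d\Pi(u)\Delta^2u$, this applies to $\nabla^{l-1}F$ with $j=1$ and to $[P,\pa^l]F$ with $j=2$.
\end{proof}

\end{document}
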